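\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\title[Higher Frobenius summands for $\Gr(2,n)$]{Higher Frobenius summands in invariant theory: a short proof for $\Gr(2,n)$}
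\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the Pl\"ucker ring of $\Gr(2,n)$ over an algebraically closed field of characteristic $p\ge n-2$. For odd $p$, Raedschelders, \v{S}penko and Van den Bergh determined the indecomposable summands of the graded $R^{p^r}$-module $R$ by repeatedly taking invariants under the first Frobenius kernel of $\SL_2$. We give a short proof of their theorem which treats each $r$ directly and does not rely on the case $r=1$. The proof also expresses the multiplicities of the summands that are not modules of covariants in terms of the cohomology of the $r$-th Frobenius kernel of the additive group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k$ be an algebraically closed field of characteristic $p>0$. A reduced $k$-algebra $R$ is a module over each of its subrings $R^{p^r}$, and the way these modules break up reflects the singularities of $R$. In their work on differential operators, Smith and Van den Bergh singled out the following condition.

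\begin{definition}\cite{SVdB}
A reduced, finitely generated, connected graded $k$-algebra $R$ has \emph{finite F-representation type} (FFRT) if, up to isomorphism and shift, only finitely many indecomposable graded $R$-modules occur as summands of the modules $R^{1/p^r}$, $r\ge1$.
\end{definition}

They verified it for rings of polynomial invariants of linearly reductive groups. Without linear reductivity it can fail even for finite groups \cite{HS}. For $\SL_2$ acting on $n$ copies of its standard representation, with $p\ge\max\{n-2,3\}$, it was established by Raedschelders, \v{S}penko and Van den Bergh, who treated $r=1$ in \cite{RSV1} and $r\ge2$ in \cite{RSV2}. Our purpose is to give a short, self-contained proof of the main theorem of \cite{RSV2}.

\subsection{The main result}
Let $V$ and $F$ be vector spaces of dimensions $2$ and $n\ge4$, and put
\[
G=\SL(V),\qquad S=\Sym(F\otimes V)=k[x_1,y_1,\dots,x_n,y_n],\qquad R=S^G.
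\]
Thus $R$ is the Pl\"ucker ring of $\Gr(2,n)$. The variables $x_i$ and $y_i$ have weights $\omega$ and $-\omega$, where $\omega$ is the fundamental weight. Let $B$ be the Borel subgroup whose unipotent radical $U$ fixes the $y_i$.

Two families of $R$-modules enter the statement. The first consists of the modules of covariants $S\{a\}=(S^aV\otimes S)^G$. For the second, let $(j\omega)$ be the character of $B$ of weight $j\omega$ and put
\[
M_j=\Ind_B^G\bigl((j\omega)\otimes S/(y_1,\dots,y_n)\bigr),\qquad 1\le j\le n-3.
\]
This module has a graded $G$-equivariant resolution $0\to P_j^{1-n}\to\dots\to P_j^0$ with
\begin{equation}\label{eq:res}
P_j^{-i}=
\begin{cases}
S^{j-i}V\otimes\wedge^iF\otimes S(-i)&\text{if $0\le i\le j$,}\\
(S^{i-j-1}V)^*\otimes\wedge^{i+1}F\otimes S(-i-1)&\text{if $j<i\le n-1$.}
\end{cases}
\end{equation}
It is one of the classical complexes of Eagon--Northcott type attached to the generic $2\times n$ matrix \cite[\S A2.6]{Eis}. Following \cite{RSV2}, we use it to define
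\[
K_{jl}=\Omega^{l+1}M_j=\ker(P_j^{-l}\to P_j^{-l+1}),\qquad K\{j,l\}=K_{jl}^G\qquad(1\le j,l\le n-3).
\]
Transporting a graded $R$-module $M$ along $\Fr^r:R\cong R^{p^r}$ gives a graded $R^{p^r}$-module, denoted by $M^{\Fr^r}$.

\begin{theorem}(\S\ref{sec:proofs})\label{thm:main}
Assume $p\ge n-2$ and $r\ge2$. Up to shift, the indecomposable summands of the graded $R^{p^r}$-module $R$ are exactly the modules
\[
K\{j,l\}^{\Fr^r}\quad(1\le j,l\le n-3)\qquad\text{and}\qquad S\{a\}^{\Fr^r}\quad(0\le a\le n-3).
\]
In particular, each of them has nonzero multiplicity.
\end{theorem}

This is \cite[Theorem 1.6]{RSV2}, where $p\ge3$ is assumed as well. We deduce it from the following formula, which by itself shows that $R$ has FFRT. Let $U_r$ be the $r$-th Frobenius kernel of $U$.

\begin{theorem}(\S\ref{sec:proofs})\label{thm:mult}
Assume $p\ge n-2$ and $r\ge1$, and put $q=p^r$. For $t\in[0,q-1]^n$ let $h_{jl}(t)$ be the multiplicity of the weight $jq\omega$ in
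\[
H^l(U_r,S^{t_1}V\otimes\dots\otimes S^{t_n}V).
\]
Then the graded $R^q$-module $R$ is the direct sum of
\[
\bigoplus_{t\in[0,q-1]^n}\ \bigoplus_{j,l=1}^{n-3}K\{j,l\}^{\Fr^r}(-t_1-\dots-t_n)^{\oplus h_{jl}(t)}
\]
and of shifts of the modules $S\{a\}^{\Fr^r}$ with $0\le a\le n-3$.
\end{theorem}

\subsubsection{Sketch of the proof}
The module $S^{B_r}$ is the zeroth cohomology of a complex of free $S^q$-modules computing $H^*(B_r,S)$. We control the higher cohomology by two elementary observations, valid for all $r$ and $p$.
\begin{enumerate}
\item The monomials of degree $q-1$ in the $y_i$ are transfers for $U_r$, so they kill $H^{>0}(U_r,S)$. By Taylor's formula, $U$ then acts trivially on this cohomology (Lemma \ref{lem:trivial}).
\item The weights of $H^l(U_r,S^{t_1}V\otimes\dots\otimes S^{t_n}V)$ are positive for $l\ge1$. A duality exchanging $l$ with $n-1-l$ turns this into an upper bound (Lemma \ref{lem:duality}).
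\end{enumerate}
In cohomological degrees $1,\dots,n-3$ only the characters $(\omega),\dots,((n-3)\omega)$ remain. They are too close together to have an $\Ext^{\ge2}_B$, so this part of the complex is formal. After induction to $G$, a comparison of $\Tor$-groups splits off the $K_{jl}$. Finally we exhibit, for each module in Theorem \ref{thm:main}, a tuple $t$ which produces it.

\subsection{Relation with earlier work}
Several ideas used here are due to Raedschelders, \v{S}penko and Van den Bergh: passing to Frobenius kernel invariants, computing for $B$ and then inducing, discarding projective submodules so as to reduce to the multidegrees $t$, and deducing a decomposition into syzygies from formality. Lemma \ref{lem:criterion} plays the role of \cite[Theorem 4.3]{RSV2}; both are in the spirit of Horrocks \cite{Hor}.

The proof in \cite{RSV2} starts from the main theorem of \cite{RSV1} and iterates. It therefore has to decompose the $G_1$-invariants of all modules that appear along the way, which takes up \cite[\S\S5--9]{RSV2}. Observations (1) and (2) allow us to omit both the base case and the iteration. We need no fusion products, Tate cohomology or non-simple tilting modules, and we quote no result from either paper. On the other hand, we do not recover the decompositions of the individual modules $K_{jl}^{G_1}$ found there.

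The first half of (1) is the analogue of a familiar fact about finite groups; see for example \cite{LP}. Lemma \ref{lem:good} is a variant of a theorem of van der Kallen \cite{vdK}. Lyle \cite{Lyle} has recently computed all Frobenius multiplicities of $R$, taking the structural results of \cite{RSV2} as input. The interval $[1-n,n-3]$ of Lemma \ref{lem:tor} also occurs in his character computations.

\section{Notation and conventions}\label{sec:notation}
We fix $n\ge4$, $p\ge n-2$ and $q=p^r$ with $r\ge1$. Unadorned tensor products are over $k$. The space $V$ has a basis $x,y$ on which $u\in U\cong\mathbb{G}_a$ acts by $x\mapsto x+uy$, $y\mapsto y$. We refer to the weight $w\omega$ simply as $w$, and write $M_{w\omega}$ for the corresponding weight space of $M$. We abbreviate $\Ind_B^G$ to $\Ind$.

For $d\in\NN^n$ we put $|d|=\sum_id_i$, and we let $S_d=S^{d_1}V\otimes\dots\otimes S^{d_n}V$ be the part of $S$ of multidegree $d$. We also put $\mm=S_{>0}$ and $Y=k[y_1,\dots,y_n]$.

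A $(G,S)$-module is a $\ZZ$-graded $S$-module with a compatible rational $G$-action, and morphisms preserve degrees. The derived category is denoted by $D(G,S)$. The same conventions apply to $(B,S)$ and $(B,Y)$. The functors $k\Lot_S-$ and $k\Lot_Y-$ are computed with the Koszul resolutions of $k$, which are finite and equivariant. Over $Y$, the $i$-th Koszul term is generated in weight $-i$, for $0\le i\le n$.

We identify $S^q$ with $S$, and $R^q$ with $R$, by the $k$-algebra isomorphism $x_i^q\mapsto x_i$, $y_i^q\mapsto y_i$. It differs from the inverse of $\Fr^r$ by an automorphism of $k$. This is harmless, since $R$, $S\{a\}$ and $K\{j,l\}$ are defined over $\mathbb{F}_p$.

\section{Preliminaries}

\subsection{Induction and good filtrations}\label{ssec:good}
We use the following standard facts from \cite[I.3, II.2, II.4, II.5]{Jan}. For a $B$-module $M$ and a $G$-module $W$ one has $(\Ind M)^G=M^B$ and the tensor identity $\RInd(W\otimes M)=W\otimes\RInd M$. Moreover
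\begin{equation}\label{eq:bott}
\RInd(w\omega)=
\begin{cases}
S^wV&\text{if $w\ge0$,}\\
0&\text{if $w=-1$,}\\
(S^{-w-2}V)^*[-1]&\text{if $w\le-2$.}
\end{cases}
\end{equation}
In particular $W^G=W^B$. A \emph{good filtration} of a $G$-module is a filtration with quotients of the form $S^aV$; for graded modules this is understood degreewise. Modules with a good filtration are closed under tensor products and have no higher $G$-cohomology. For $a\le p-1$ the module $S^aV$ is simple and self-dual.

Call a finite dimensional $G$-module \emph{small} if its weights are at most $n-3$. As $n-3\le p-1$, the facts above show that a small module is a direct sum of modules $S^aV$ with $a\le n-3$. Call a $(G,S)$-module \emph{small free} if it has the form $W\otimes S$ with $W$ graded and small. Since $\Ext^i_{G,S}(W\otimes S,N)=H^i(G,(W^*\otimes N)_0)$, we have
\begin{equation}\label{eq:ext}
\Ext^{>0}_{G,S}(P,N)=0\quad\text{if $P$ is small free and $N$ has a good filtration.}
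\end{equation}
This applies in particular when $N$ is small free.

\subsection{The modules $K_{jl}$}
The terms of \eqref{eq:res} are small free, and for degree reasons its differentials vanish modulo $\mm$.

\begin{proposition}\label{prop:indec}
The graded $R$-modules $K\{j,l\}$, $1\le j,l\le n-3$, and $S\{a\}$, $0\le a\le n-3$, are indecomposable.
\end{proposition}

\begin{proof}
We first work with $(G,S)$-modules. Both $S^aV\otimes S$ and $M_j$ are generated by their degree zero parts, which are simple, so they are indecomposable. The minors $x_iy_{i'}-x_{i'}y_i$ kill $M_j$ and define a locus of codimension $n-1$, which is the length of \eqref{eq:res}. Hence $\Ext^i_S(M_j,S)=0$ for $i\ne n-1$, and $\Ext^{n-1}_S(M_j,S)$ is indecomposable by biduality.

Now $\bigoplus_{i>0}\Ext_S^i(K_{jl},S)=\Ext_S^{n-1}(M_j,S)$. So if $K_{jl}$ is a direct sum of two submodules, one of them is free over $S$. But $\Ext_S^{l+1}(M_j,S)=0$, so every $S$-linear map $K_{jl}\to S$ extends to $P_j^{-l}$. As $K_{jl}\subset\mm P_j^{-l}$, such a map is never surjective. Thus the free summand is zero and $K_{jl}$ is indecomposable.

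Finally let $K$ be $K_{jl}$ or $S^aV\otimes S$. It is reflexive, being a second syzygy or free. Where a given minor is nonzero, $\Spec S\to\Spec R$ is a trivial $G$-bundle. Hence $S\otimes_RK^G\to K$ is an isomorphism outside codimension $n-1\ge2$, and $K$ is the reflexive hull of $S\otimes_RK^G$. A nontrivial decomposition of the torsion free module $K^G$ would therefore give one of $K$.
\end{proof}

The next lemma is our tool for recognizing the $K_{jl}$ as summands.

\begin{lemma}\label{lem:criterion}
Let $N$ be a finitely generated $(G,S)$-module with a good filtration such that $N/\mm N$ is small. Suppose that there is a distinguished triangle
\[
\bigoplus_{j,l=1}^{n-3}M_j^{\oplus h_{jl}}[-l-1]\xrightarrow{\ \delta\ }N\longrightarrow X\longrightarrow
\]
in $D(G,S)$ with $H^i(k\Lot_SX)=0$ for $i<0$. Then $N$ is the direct sum of $K=\bigoplus_{j,l}K_{jl}^{\oplus h_{jl}}$ and a small free module.
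\end{lemma}

\begin{proof}
Replace the source of $\delta$ by the complex $Q=\bigoplus_{j,l}P_j^{\oplus h_{jl}}[-l-1]$. Its part in degrees $\le0$ is a minimal free resolution of $K$. By \eqref{eq:ext}, $\delta$ is represented by a chain map $Q\to N$, that is, by a morphism
\[
\phi:K=\coker(Q^{-1}\to Q^0)\to N.
\]
As $k\otimes_SQ$ has zero differential, $\Tor^S_i(k,\phi)=H^{-i}(k\Lot_S\delta)$ for $i\ge0$. By the hypothesis on $X$, this map is bijective for $i>0$ and injective for $i=0$. Hence the minimal free resolution of $\cone(\phi)$ is concentrated in cohomological degree zero. In other words, $\phi$ is injective and $N'=\coker\phi$ is free over $S$.

The graded $G$-module $W=N'/\mm N'$ is a quotient of $N/\mm N$, so it is small. The submodules of $N'$ generated in degrees $\le d$ form a filtration with quotients $W_d\otimes S(-d)$, and this filtration splits by \eqref{eq:ext}. So $N'$ is small free. Since $K$ has a finite left resolution by small free modules, \eqref{eq:ext} also gives $\Ext^1_{G,S}(N',K)=0$. Therefore $N\cong K\oplus N'$.
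\end{proof}

\subsection{Preliminaries on $U_r$-cohomology}\label{ssec:Ur}
On a $B$-module $M$ define operators $f^{(i)}$ by $u\cdot v=\sum_iu^if^{(i)}v$ for $u\in U$. They lower weights by $2i$ and satisfy $f^{(i)}f^{(j)}=\binom{i+j}{i}f^{(i+j)}$. Together with the weight grading they describe the $B$-module structure. Put $f_s=f^{(p^s)}$. Then $U_r$-modules are the same as modules over
\[
\Lambda=k[f_0,\dots,f_{r-1}]/(f_0^p,\dots,f_{r-1}^p)=\bigoplus_{i<q}kf^{(i)}.
\]
This is a local self-injective Hopf algebra with socle $kf^{(q-1)}$. From now on \emph{projective} means projective (equivalently free, or injective) over $\Lambda$. Projectives are preserved by duals and by tensoring with arbitrary modules, and a vector $v$ with $f^{(q-1)}v\ne0$ generates a projective submodule. The formula
\begin{equation}\label{eq:action}
f^{(i)}(x^cy^e)=\binom ci x^{c-i}y^{e+i}
\end{equation}
shows that $S^{q-1}V$ is free of rank one over $\Lambda$. Since $x^q$ and $y$ are $U_r$-invariant, $S^bV$ is projective whenever $b\equiv-1\pmod q$.

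We abbreviate $H^l(U_r,M)=\Ext^l_\Lambda(k,M)$ to $H_r^l(M)$. Let $Z_\bullet$ be the minimal weight-graded free resolution of $k$ over $\Lambda$. It is the tensor product of the periodic resolutions over the rings $k[f_s]/(f_s^p)$. Hence $H_r^*(k)$ has a basis of monomials
\begin{equation}\label{eq:monomials}
\prod_{0\le s<r}\lambda_s^{e_s}\xi_s^{m_s}\qquad(e_s\in\{0,1\},\ m_s\in\NN),
\end{equation}
where $\lambda_s$ has degree $1$ and weight $2p^s$, and $\xi_s$ has degree $2$ and weight $2p^{s+1}$. The same holds for $H^*(U,k)$ if all $s\ge0$ are allowed \cite[I.4.27]{Jan}. We only use the additive structure, so $p=2$ is no exception.

The complex $\Hom_\Lambda(Z_\bullet,M)$ has terms $H_r^l(k)\otimes M$ and computes $H_r^*(M)$. Every $f^{(i)}$ acts on it through $M$. Let $C(M)$ be the part of this complex whose weights are divisible by $q$. We make $C(M)$ a complex of $B$-modules by \emph{dividing the weights by $q$ and letting $f^{(i)}$ act as $f^{(qi)}$}. This is legitimate because $\binom{qi+qj}{qi}\equiv\binom{i+j}{i}\pmod p$. The zeroth cohomology of $C(M)$ is $M^{B_r}$, which we always regard as a $B$-module in this way. Clearly $(M^{B_r})^B=M^B$.

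\section{Higher Frobenius kernel invariants}\label{sec:kernel}
For $t\in[0,q-1]^n$ put $S^{(t)}=\bigoplus_{m\in\NN^n}S_{t+qm}$, with $S_{t+qm}$ placed in degree $|m|$. It is a graded $S$-module through the identification $S\cong S^q$, and $(S^{(t)})^{B_r}$ is a $(B,S)$-module. We define the $(G,S)$-module
\[
N^{(t)}=\Ind\bigl((S^{(t)})^{B_r}\bigr).
\]
Since $(N^{(t)})^G=(S^{(t)})^B=(S^{(t)})^G$, we have as graded $R^q$-modules
\begin{equation}\label{eq:Rsum}
R\cong\bigoplus_{t\in[0,q-1]^n}\bigl((N^{(t)})^G\bigr)^{\Fr^r}(-|t|).
\end{equation}
Recall that $h_{jl}(t)=\dim H_r^l(S_t)_{jq\omega}$.

\begin{theorem}(\S\ref{sec:induction})\label{thm:N}
The $(G,S)$-module $N^{(t)}$ is the direct sum of a small free module and $\bigoplus_{j,l=1}^{n-3}K_{jl}^{\oplus h_{jl}(t)}$.
\end{theorem}

\subsection{Outline of the proof}\label{ssec:outline}
Fix $t$, and let $A\subset S^{(t)}$ be the span of the monomials in which every $x_i$ has exponent less than $q$. It is stable under $B$. It is a free $Y$-module (with $y_i$ acting as $y_i^q$) on those monomials in which all exponents are less than $q$, and $S^{(t)}=S\otimes_YA$. Put
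\[
C=C(A),\qquad L=H^0(C)=A^{B_r}.
\]
Then $C$ is a complex of $(B,Y)$-modules, finitely generated and free over $Y$, in cohomological degrees $\ge0$. As $B_r$ acts trivially on $S^q$,
\begin{equation}\label{eq:SL}
(S^{(t)})^{B_r}=S\otimes_YL.
\end{equation}

The degree zero part of $A$ is $S_t$. A multihomogeneous component of $A$ of positive degree has some $d_i\ge q$. It then has the tensor factor $y_i^{d_i-q+1}S^{q-1}V$, and so it is projective. Hence $A\to A/A_{>0}=S_t$ induces an isomorphism
\begin{equation}\label{eq:reduce}
\tau_{\ge1}C\cong\tau_{\ge1}C(S_t)\qquad\text{in $D(B,Y)$,}
\end{equation}
where the right hand side lies in internal degree zero and is killed by the $y_i$. For $l\ge1$ we put
\[
E^l=H^l(C)=\bigoplus_jH_r^l(S_t)_{jq\omega}.
\]
In \S\ref{sec:cohomology} we study the $B$-modules $E^l$. In \S\ref{sec:formality} we deduce a distinguished triangle relating $L$ to $E^1,\dots,E^{n-3}$. In \S\ref{sec:induction} we induce it to $G$ and apply Lemma \ref{lem:criterion}.

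\subsection{The role of the assumption $p\ge n-2$}
The assumption is used three times: to make small modules semisimple (\S\ref{ssec:good}), to obtain formality (Proposition \ref{prop:formal}), and to choose the tuples $t$ which show that all summands occur (\S\ref{ssec:occur}, \S\ref{sec:proofs}). Proposition \ref{prop:E} below holds for every $p$.

\section{The cohomology computations}\label{sec:cohomology}

\begin{proposition}\label{prop:E}
For $l\ge1$ the $B$-module $E^l$ is a direct sum of characters $(j\omega)$ with $j\ge1$. Moreover $j\le n-3$ if $l\le n-3$, and $j\le n-2$ if $l=n-2$.
\end{proposition}

The proof consists of the next three lemmas.

\subsection{The action of $U$}

\begin{lemma}\label{lem:trivial}
For $m\ge q-1$ and $l\ge1$, the operator $f^{(m)}$ induces zero on $H_r^l(S)$.
\end{lemma}

\begin{proof}
By Taylor's formula $f^{(m)}=\sum_{|\alpha|=m}y^\alpha\partial^{(\alpha)}$ on $S$, where the $\partial^{(\alpha)}$ are the Hasse derivatives with respect to $x_1,\dots,x_n$. The operators $y^\alpha$ and $\partial^{(\alpha)}$ all commute with each other, so they are $\Lambda$-linear. It therefore suffices to show that $y^\beta$ kills $H_r^l(S)$ when $|\beta|=q-1$.

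We have $y^\beta=f^{(q-1)}x^\beta$, so $J=\Lambda x^\beta\subset S$ is projective and contains $y^\beta$. Multiplication by $y^\beta$ is the composition of the $\Lambda$-linear maps
\[
S\xrightarrow{\ y^\beta\otimes-\ }J\otimes S\xrightarrow{\ \text{multiplication}\ }S,
\]
and $H_r^l(J\otimes S)=0$.
\end{proof}

\subsection{Weight bounds}

\begin{lemma}\label{lem:lower}
For $l\ge1$ and $d\in\NN^n$, the weights of $H_r^l(S_d)$ are at least $2l$.
\end{lemma}

\begin{proof}
As $S_d$ has a good filtration, it suffices to treat $S^aV$. Choose $b\ge a$ with $b\equiv-1\pmod q$. Multiplication by $y^{b-a}$ embeds $S^aV$ in the projective module $S^bV\otimes((b-a)\omega)$, and the cokernel $Q$ has weights $\ge a+2$. Now $H_r^l(S^aV)$ is a quotient of $H_r^{l-1}(Q)$, hence a subquotient of $H_r^{l-1}(k)\otimes Q$. The weights of $H_r^{l-1}(k)$ are at least $2l-2$ by \eqref{eq:monomials}.
\end{proof}

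Take $0\le a\le q-2$ and $b=q-1$ in this proof. As a weight-graded $\Lambda$-module $S^{q-1}V$ is self-dual, being free of rank one with symmetric weights. The dual of its quotient formed by the top $q-1-a$ weights is thus the submodule $y^{a+1}S^{q-2-a}V$ formed by the bottom $q-1-a$ weights. We obtain an exact sequence of weight-graded $\Lambda$-modules
\begin{equation}\label{eq:steinberg}
0\to S^aV\to S^{q-1}V\otimes((q-1-a)\omega)\to(S^{q-2-a}V)^*\otimes(q\omega)\to0.
\end{equation}

\begin{lemma}\label{lem:duality}
Let $t\in[0,q-2]^n$ and put $\bar t_i=q-2-t_i$. For $1\le l\le n-2$ there is an isomorphism of weight-graded vector spaces
\[
H_r^l(S_t)\cong H_r^{n-1-l}(S_{\bar t})^*\otimes\bigl(((n-2)q+2)\omega\bigr).
\]
\end{lemma}

\begin{proof}
View \eqref{eq:steinberg} as a two-term resolution of $S^aV$, and tensor these resolutions for $a=t_1,\dots,t_n$. This gives an exact sequence
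\[
0\to S_t\to I^0\to\dots\to I^{n-1}\to S_{\bar t}^*\otimes(nq\omega)\to0.
\]
Each $I^i$ is projective, since it is a sum of tensor products having a factor $S^{q-1}V$. So $I=(I^0\to\dots\to I^{n-1})$ is the beginning of an injective resolution of $S_t$, and its dual is the beginning of an injective resolution of $S_{\bar t}\otimes(-nq\omega)$. Invariants in the dual are dual to coinvariants. Hence, for $1\le l\le n-2$,
\[
H^l(I^{U_r})=H_r^l(S_t),\qquad H^l(I_{U_r})=H_r^{n-1-l}(S_{\bar t})^*\otimes(nq\omega).
\]
Finally, as the $I^i$ are free over $\Lambda$, the operator $f^{(q-1)}$ induces an isomorphism of complexes $I_{U_r}\otimes((2-2q)\omega)\cong I^{U_r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
If some $t_i=q-1$, then $S_t$ is projective and $E^l=0$. So assume $t\in[0,q-2]^n$. Since $S_t$ is a direct summand of $S$, Lemma \ref{lem:trivial} shows that $f^{(qi)}$ kills $H_r^l(S_t)$ for $i\ge1$. Thus $E^l$ is a sum of characters. If $(j\omega)$ is one of them, then $jq>0$ by Lemma \ref{lem:lower}. If moreover $l\le n-2$, then Lemmas \ref{lem:lower} and \ref{lem:duality} give
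\[
jq\le(n-2)q+2-2(n-1-l)=(n-2)q-2(n-2-l).\qedhere
\]
\end{proof}

\subsection{Weights that occur}\label{ssec:occur}
This subsection is only needed to see that the multiplicities in Theorem \ref{thm:main} are nonzero.

\begin{proposition}\label{prop:occur}
Let $1\le j,l\le n-3$, and assume $r\ge2$ or $j=l$. Then $h_{jl}(t)\ne0$ for some $t\in[0,q-2]^n$.
\end{proposition}

\begin{proof}
For $a=q-2$, \eqref{eq:steinberg} is a nonsplit sequence with projective middle term and last term $(q\omega)$. Hence $H_r^1(S^{q-2}V)=(q\omega)$, and for every $B$-module $M$
\begin{equation}\label{eq:shift}
H_r^{i+1}(M\otimes S^{q-2}V)\cong H_r^i(M)\otimes(q\omega)\qquad(i\ge1).
\end{equation}
If $j=l$, we may therefore take $j$ entries of $t$ equal to $q-2$ and the others zero.

If $j<l$, put $m=l-j+1$ and choose $a$ as in Lemma \ref{lem:classes} below. Let $t$ have one entry $a$, a further $j-1$ entries $q-2$, and all other entries zero. By \eqref{eq:shift},
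\[
H_r^l(S_t)_{jq\omega}\ne0\qquad\text{and}\qquad H_r^{l+1}(S_t)_{(jq+2)\omega}\ne0.
\]
The first statement says that $h_{jl}(t)\ne0$. By Lemma \ref{lem:duality}, the second says that $h_{n-2-j,\,n-2-l}(\bar t)\ne0$. This covers all pairs whose first index exceeds the second.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $r\ge2$ and $2\le m\le n-3$. There is an $a\in[0,q-2]$ such that $H_r^m(S^aV)_{q\omega}\ne0$ and $H_r^{m+1}(S^aV)_{(q+2)\omega}\ne0$.
\end{lemma}

\begin{proof}
In $H_r^m(k)$ take $\mu=\xi_0^{m/2}$ if $m$ is even, and $\mu=\lambda_1\xi_0^{(m-1)/2}$ if $m$ is odd. Its weight is $w=2p\lceil m/2\rceil\le p(m+1)\le p^2$. So $a=q-w$ lies in $[0,q-2]$ and is divisible by $p$. Consider the exact sequence
\[
0\to M'\to S^aV\to(a\omega)\to0,
\]
where $M'$ is spanned by the $x^cy^{a-c}$ with $c<a$. In $H_r^*((a\omega))$ the classes $\mu$ and $\lambda_0\mu$ have weights $q$ and $q+2$. It suffices to show that the connecting map kills them.

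We use an auxiliary grading, called the level. Give $f_0$ level $-1$, give $f_1,\dots,f_{r-1}$ level $0$, and let the level of $x^cy^{a-c}$ be the remainder of $c$ modulo $p$. By \eqref{eq:action} the sequence above is one of graded $\Lambda$-modules, with $(a\omega)$ in level $0$. As $p$ divides $a$, the module $M'$ is free over $k[f_0]/(f_0^p)$, and the kernel $M''$ of $f_0$ on $M'$ lies in level $0$. Hence $H_r^*(M')=\Ext^*_{\Lambda/(f_0)}(k,M'')$ lies in level $0$. On the other hand $\lambda_0$, $\xi_0$, $\lambda_1$ have levels $1$, $p$, $0$, so $\mu$ and $\lambda_0\mu$ have positive level. They therefore map to zero.
\end{proof}

\section{Formality}\label{sec:formality}
We keep the notation of \S\ref{ssec:outline}.

\begin{proposition}\label{prop:formal}
There is a distinguished triangle in $D(B,Y)$
\begin{equation}\label{eq:triangle}
\bigoplus_{j,l=1}^{n-3}(j\omega)^{\oplus h_{jl}(t)}[-l-1]\longrightarrow L\longrightarrow\tau_{\le n-3}C\longrightarrow,
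\end{equation}
where the characters lie in internal degree zero and are killed by the $y_i$.
\end{proposition}

\begin{proof}
We have $\Ext_B^i((j\omega),(j'\omega))=H^i(U,k)_{(j-j')\omega}$. For $i\ge2$ the weights of $H^i(U,k)$ are at least $2p$, by \eqref{eq:monomials}. So this group vanishes if $i\ge2$ and $1\le j,j'\le n-3$. By Proposition \ref{prop:E}, it follows that $\Ext_B^{\ge2}(E^l,E^{l'})=0$ for $1\le l,l'\le n-3$.

The successive obstructions to splitting $\tau_{\le n-3}\tau_{\ge1}C(S_t)$ into its cohomology lie in the groups $\Ext_B^{l-l'+1}(E^l,E^{l'})$ with $l>l'$. Hence this complex is isomorphic to $\bigoplus_{l=1}^{n-3}E^l[-l]$ in $D(B)$, and so also in $D(B,Y)$ when the $y_i$ act by zero. Now use \eqref{eq:reduce} and rotate the triangle $L\to\tau_{\le n-3}C\to\tau_{\le n-3}\tau_{\ge1}C\to$.
\end{proof}

The following estimates will give the hypotheses on $N/\mm N$ and $X$ in Lemma \ref{lem:criterion}.

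\begin{lemma}\label{lem:tor}
\leavevmode
\begin{enumerate}
\item The weights of $\Tor_*^Y(k,L)$ lie in $[1-n,n-3]$.
\item The module $H^i(k\Lot_Y\tau_{\le n-3}C)$ is zero for $i<-1$, and has only negative weights for $i=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the $y_i$ kill $E^l$, the module $\Tor_i^Y(k,E^l)$ is $\wedge^iF\otimes E^l\otimes(-i\omega)$.

(1) For the lower bound we use the triangle $L\to C\to\tau_{\ge1}C\to$. The weights of $H_r^*(k)\otimes A/(y_1^q,\dots,y_n^q)A$ are at least $-n(q-1)>-nq$. So $k\Lot_YC=k\otimes_YC$ has weights $\ge1-n$. The same is true for the cohomology of $k\Lot_Y\tau_{\ge1}C$, because every $E^l$ has weights $\ge1$.

For the upper bound it suffices to show that $L$ itself has weights $\le n-3$, as the Koszul complex only lowers weights. Let $v\in A^{U_r}$ be a nonzero weight vector of multidegree $d$, and choose $i$ with $d_i$ maximal. Write $v=x_i^cv'$ with $v'$ not divisible by $x_i$. Then $c<q$ and $f^{(c)}v\equiv y_i^cv'\not\equiv0\pmod{x_i}$, which forces $c=0$. So some monomial of $v$ does not involve $x_i$. In this monomial $y_i$ has exponent $d_i$, and each of the other $x_{i'}$ has exponent at most $e=\min\{d_i,q-1\}$. The weight of $v$ is therefore at most $(n-1)e-d_i\le(n-2)e<(n-2)q$.

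(2) The complex $k\otimes_YC$ lies in degrees $\ge0$. Hence for $i<0$
\[
H^i(k\Lot_Y\tau_{\le n-3}C)\cong H^{i-1}(k\Lot_Y\tau_{\ge n-2}C).
\]
The Koszul complex has length $n$, so the right hand side vanishes for $i<-1$. For $i=-1$ it equals $\Tor_n^Y(k,E^{n-2})\cong E^{n-2}\otimes(-n\omega)$, whose weights are at most $-2$ by Proposition \ref{prop:E}.
\end{proof}

\section{Induction from $B$ to $G$}\label{sec:induction}

\begin{lemma}\label{lem:good}
Let $M$ be a finite dimensional $G$-module with a good filtration. Then $\RInd(M^{B_r})$ is concentrated in degree zero and has a good filtration.
\end{lemma}

\begin{proof}
Take an exact sequence $0\to M'\to M\to S^aV\to0$ in which $M'$ has a good filtration. By induction on $\dim M$, it suffices to prove the assertion for the image $Q$ of $M^{B_r}$ in $(S^aV)^{B_r}$.

By \eqref{eq:action}, $(S^aV)^{U_r}$ is spanned by the monomials $x^{qi}y^{a-qi}$. So $Q=0$ unless $a=qm$, and in that case $(S^aV)^{B_r}$ is a copy of $S^mV$ in the variables $x^q,y^q$. For $i<m$ we have
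\[
x^{qi}y^{q(m-i)}=f^{(q-1)}v,\qquad v=x^{qi+q-1}y^{q(m-i-1)+1}.
\]
If $\tilde v\in M$ is a weight vector lifting $v$, then $f^{(q-1)}\tilde v\in M^{B_r}$. So these monomials lie in $Q$. They span the submodule $S^{m-1}V\otimes(-\omega)$ of codimension one in $S^mV$ (zero if $m=0$). Thus $Q$ is $S^mV$ or $S^{m-1}V\otimes(-\omega)$. By the tensor identity and \eqref{eq:bott}, $\RInd Q$ is $S^mV$ or $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Consider the functor
\[
\Phi=\RInd(S\otimes_Y-):D^b(B,Y)\to D(G,S).
\]
The tensor identity, applied to the Koszul complex of $S$, gives
\begin{equation}\label{eq:basechange}
k\Lot_S\Phi(-)\cong\RInd(k\Lot_Y-).
\end{equation}
For $1\le j\le n-3$ we have $\Phi((j\omega))=M_j$, because $(j\omega)\otimes S/(y_1,\dots,y_n)$ is a sum of characters of positive weight. By \eqref{eq:SL} and Lemma \ref{lem:good}, $\Phi(L)$ is the module $N=N^{(t)}$, and $N$ has a good filtration. So $\Phi$ turns \eqref{eq:triangle} into a distinguished triangle
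\[
\bigoplus_{j,l=1}^{n-3}M_j^{\oplus h_{jl}(t)}[-l-1]\longrightarrow N\longrightarrow X\longrightarrow,\qquad X=\Phi(\tau_{\le n-3}C).
\]

By \eqref{eq:basechange} and Lemma \ref{lem:tor}(1), $k\Lot_SN$ is a finite iterated extension of shifts of the objects $\RInd(w\omega)$ with $1-n\le w\le n-3$. Their cohomology is small by \eqref{eq:bott}. Hence $N/\mm N$ is small. As $N$ lives in degrees $\ge0$, it is in particular finitely generated.

By \eqref{eq:basechange} and Lemma \ref{lem:tor}(2) we have $H^i(k\Lot_SX)=0$ for $i<0$, since $\Ind$ vanishes on modules whose weights are all negative. Lemma \ref{lem:criterion} now applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Take $G$-invariants in Theorem \ref{thm:N} and use \eqref{eq:Rsum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:mult}, $R$ is a direct sum of shifts of the listed modules. They are indecomposable by Proposition \ref{prop:indec}, so by the Krull--Schmidt theorem there are no other indecomposable summands. Every $K\{j,l\}^{\Fr^r}$ occurs by Proposition \ref{prop:occur}.

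It remains to produce $S\{a\}$ for $0\le a\le n-3$. Since $q\ge n-2$, we have $aq+2(q-1)\le n(q-1)$. So there is a $t\in[0,q-1]^n$ with
\[
t_1=q-1,\qquad|t|=aq+2(q-1).
\]
Then $S_t$ is projective, so $N^{(t)}$ is small free by Theorem \ref{thm:N}. It thus suffices to find $S^aV$ in its degree zero part, which is $\RInd(S_t^{B_r})$ by Lemma \ref{lem:good}. Taking characters and using \eqref{eq:bott}, we see that the multiplicity of $S^aV$ there is
\[
\dim(S_t^{U_r})_{aq\omega}-\dim(S_t^{U_r})_{-(a+2)q\omega}.
\]
The second term is zero because $|t|<(a+2)q$. The first is not, since $f^{(q-1)}x^t$ is $U_r$-invariant, has weight $aq$, and contains the monomial $y_1^{q-1}x_2^{t_2}\cdots x_n^{t_n}$ with coefficient~$1$.
\end{proof}

\begin{remark}
The argument also recovers the list of summands for $r=1$ and $p\ge n-2$ found in \cite{RSV1}. Let $r=1$ and write $a=a_0+pa_1$ with $0\le a_0<p$. Over $\Lambda=k[f_0]/(f_0^p)$, the module $S^aV$ is the sum of a projective module and the Jordan block $x^{pa_1}S^{a_0}V$. So for $l\ge1$ the space $H_1^l(S^aV)$ is zero if $a_0=p-1$. Otherwise it has the single weight $pa_1+lp-a_0$ if $l$ is even, and $pa_1+(l-1)p+2+a_0$ if $l$ is odd. Hence the bound in Lemma \ref{lem:lower} improves to $(l-1)p+2$. For $l\le n-2$, Lemma \ref{lem:duality} then bounds the weights of $H_1^l(S_t)$ above by $lp$. Thus $h_{jl}(t)=0$ for $j\ne l$, and the summands of $R$ over $R^p$ are, up to shift, exactly the $K\{j,j\}^{\Fr}$ with $1\le j\le n-3$ and the $S\{a\}^{\Fr}$ with $0\le a\le n-3$.
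\end{remark}

\end{document}
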